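\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{pro}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Erd\H{o}s's clique decomposition conjecture]{Erd\H{o}s's clique decomposition conjecture for large graphs via degree stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A clique decomposition of a graph is a partition of its edge set into cliques, and its cost is the sum of $|K|-1$ over the cliques $K$ used. Erd\H{o}s conjectured that every $n$-vertex graph has a clique decomposition of cost at most $\lfloor n^2/4\rfloor$. Balogh, He, Krueger, Nguyen and Wigal proved this up to an error of $o(n^2)$. We prove the exact bound for all sufficiently large $n$. We first use vertex cloning and vertex deletion to show that nearly extremal solutions of the dual linear program are asymptotically regular, which gives a stability theorem. We then show that the extremal graphs are precisely the joins of an independent set of size $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$ with an arbitrary graph. Moreover, cliques with at most five vertices suffice, and five cannot be replaced by four. As an application, we extend the Gy\H{o}ri--Keszegh theorem on edge-disjoint triangles from $K_4$-free graphs to all large graphs.
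\end{abstract}

\maketitle

\section{Introduction}

A \emph{clique} of a graph $G$ is a set of pairwise adjacent vertices. A \emph{clique decomposition} of $G$ is a family of cliques, each with at least two vertices, such that every edge lies in exactly one of them. The \emph{cost} of a clique $K$ is $|K|-1$, and the cost of a decomposition is the total cost of its members. We write $c(G)$ for the minimum cost of a clique decomposition of $G$, and we put $t(n):=\lfloor n^2/4\rfloor$.

In 1966, Erd\H{o}s, Goodman and P\'osa \cite{EGP} showed that every $n$-vertex graph can be decomposed into at most $t(n)$ cliques. Chung \cite{Chung}, Gy\H{o}ri and Kostochka \cite{GKo}, and Kahn \cite{Kahn81} strengthened this by finding a decomposition with $\sum|K|\leq2t(n)$, as conjectured by Katona and Tarj\'an. Erd\H{o}s proposed the following statement, which implies both results (see \cite{BHKNW,Tuza}).

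\begin{conj}[Erd\H{o}s]\label{conj}
Every graph $G$ on $n$ vertices satisfies $c(G)\leq\lfloor n^2/4\rfloor$.
\end{conj}

For triangle-free graphs this is Mantel's theorem. For $K_4$-free graphs it says that $t(n)+k$ edges force $k$ edge-disjoint triangles, which was proved by Gy\H{o}ri and Keszegh \cite{GKe}. The strongest result for general graphs that we know of is due to Balogh, He, Krueger, Nguyen and Wigal. They established the fractional relaxation of the conjecture by Zykov symmetrization and deduced its asymptotic form.

\begin{thm}[\cite{BHKNW}]\label{asym}
Every graph $G$ on $n$ vertices satisfies $c(G)\leq(1+o(1))n^2/4$.
\end{thm}

The error in Theorem \ref{asym} arises from rounding a fractional decomposition. One obstacle to removing it is the large supply of extremal graphs, whose edge densities range from $1/2$ to $3/4$.

Recently, Zheng, Li and Su \cite{ZLS} reduced spectral Tur\'an problems to problems about colorable hypergraphs by combining two operations on a Lagrangian polynomial. Cloning a vertex controls how the optimum grows with the order, and deleting a light vertex would violate that growth rate. Extremal objects are therefore almost regular, and degree stability (in the sense of \cite{LMR}) identifies them. We borrow the use of vertex deletion for Conjecture \ref{conj}, and our treatment of the dual of the fractional problem resembles this plan. The deletion argument itself goes back to Simonovits \cite{Sim}. A passage from a fractional bound through stability to an exact result was carried out by Blumenthal et al.\ \cite{BLPPPV} for decompositions into edges and triangles.

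Two more definitions are needed. Let $c_s(G)$ be the minimum cost of a decomposition of $G$ into cliques with at most $s$ vertices, so that $c(G)\leq c_s(G)$. Let $\mathcal J_n$ be the family of $n$-vertex graphs containing an independent set $I$, with $|I|\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$, whose vertices are adjacent to all vertices outside $I$. There is no restriction on the edges outside $I$.

This paper proves Conjecture \ref{conj} for all sufficiently large $n$. Section 2 collects the tools. In Section 3, we show that nearly extremal dual solutions are asymptotically regular and describe the graphs with $c_5(G)\geq(1/4-o(1))n^2$ (see Theorem \ref{stab}). In Section 4, we obtain our main result: for large $n$, every $n$-vertex graph satisfies
\[
c(G)\leq c_5(G)\leq\lfloor n^2/4\rfloor,
\]
and either parameter equals $\lfloor n^2/4\rfloor$ exactly when $G\in\mathcal J_n$ (see Theorem \ref{main}). The bound fails for $c_4$ (see Proposition \ref{four}). The last section gives consequences for clique packings and poses a problem. The lower bound on $n$ comes from the regularity lemma, and we do not settle the conjecture for small $n$.

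\section{Preliminaries}

For a graph $G$ and disjoint sets $A,B\subseteq V(G)$, let $e(A)$ be the number of edges inside $A$, let $e(A,B)$ be the number of edges between $A$ and $B$, and let $d(v,A)$ be the number of neighbors of $v$ in $A$. A subscript specifies the graph when necessary. The minimum degree is $\delta(G)$. We say that a vertex or a set is \emph{complete} to $B$ if all possible edges between it and $B$ are present.

\medskip
\noindent{\bf Fact 1.} If $G\in\mathcal J_n$, then $c(G)\geq t(n)$.

\begin{proof}
There are $t(n)$ edges between $I$ and its complement. A clique $K$ has at most one vertex in $I$, so it contains at most $|K|-1$ of these edges.
\end{proof}

Let $c_5^*(G)$ be the minimum of $\sum_K\psi(K)(|K|-1)$, where $K$ ranges over the cliques with $2\leq|K|\leq5$, and $\psi$ is a nonnegative function such that $\sum_{K\supseteq e}\psi(K)=1$ for every edge $e$.

For $w:E(G)\to\mathbb R$, we set $w(uv)=0$ whenever $u=v$ or $uv\notin E(G)$. We write $w(S)$ for the total weight of the pairs inside $S$, and $d_w(v):=\sum_uw(uv)$.

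\begin{defi}[Feasible weighting]
A function $w:E(G)\to\mathbb R$ is a \emph{feasible weighting} of $G$ if $w(K)\leq|K|-1$ for every clique $K$ with $2\leq|K|\leq5$.
\end{defi}

Feasible weights are at most $1$, but they may be negative. By linear programming duality,
\begin{equation}\label{dual}
c_5^*(G)=\max\{w(V(G)):w\text{ is a feasible weighting of }G\}.
\end{equation}

For a family $\mathcal F$ of graphs, let $\nu_{\mathcal F}(G)$ be the largest number of edge-disjoint copies of members of $\mathcal F$ in $G$. Let $\nu^*_{\mathcal F}(G)$ be the largest total of nonnegative weights on such copies for which every edge receives weight at most $1$. Yuster extended a theorem of Haxell and R\"odl \cite{HR} as follows.

\begin{lem}[\cite{Yuster}]\label{yuster}
For every fixed finite family $\mathcal F$ and all $n$-vertex graphs $G$, we have $\nu^*_{\mathcal F}(G)-\nu_{\mathcal F}(G)=o(n^2)$.
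\end{lem}

A rounding statement of the next kind also underlies Theorem \ref{asym}. We derive the version we need from Lemma \ref{yuster} in the Appendix.

\begin{lem}\label{round}
Every $n$-vertex graph $G$ satisfies $c_5(G)\leq c_5^*(G)+o(n^2)$.
\end{lem}

We also use a special case of Kahn's list edge-coloring theorem. Edges of size two are covered by the $3$-uniform case after a private vertex is added to each of them.

\begin{lem}[\cite{Kahn96}]\label{kahn}
For every $\eta>0$ there is $\Delta_0$ with the following property. Let $\Delta\geq\Delta_0$, and let $\mathcal H$ be a hypergraph with edges of size two or three and maximum degree at most $\Delta$, in which any two vertices lie in at most one edge. If each edge has a list of at least $(1+\eta)\Delta$ colors, then the edges can be colored from their lists so that intersecting edges receive different colors.
\end{lem}

\section{Asymptotic regularity of extremal weightings}

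In this section we study weightings whose total is close to $n^2/4$. The use of duality together with symmetrization is due to Balogh et al.\ \cite{BHKNW}. We need a form of their fractional bound that involves only small cliques and retains information about near equality.

\subsection{Weightings of complete graphs}

For a weighting $w$ of the complete graph on $[k]$, consider the Lagrangian polynomial $P_w(\mathbf x):=\sum_{i<j}w(ij)x_ix_j$.

\begin{lem}\label{lag}
Let $w$ be a feasible weighting of the complete graph on $[k]$. Let $\mathbf x$ be a nonnegative vector with $\sum_ix_i=1$, and put $a=\max_ix_i$. Then
\[
P_w(\mathbf x)\leq\max\{a(1-a),\,0.248\}.
\]
\end{lem}

\begin{proof}
Assume that $x_1=a$, and put $q_i=x_i/a$ and $\lambda=\sum_{i\geq2}q_i=(1-a)/a$. Suppose that $S\subseteq[k]$ is a random set with
\begin{equation}\label{marg}
\Pr(i\in S)=q_i\quad\text{and}\quad\Pr(i,j\in S)=q_iq_j\qquad(i\neq j).
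\end{equation}
Then $1\in S$ almost surely, the variable $N:=|S|-1$ has mean $\lambda$, and $P_w(\mathbf x)=a^2\,\mathbb E\,w(S)$.

\emph{Case 1: $a\geq0.4$.} Here $\lambda\leq3/2$. We split $\{2,\ldots,k\}$ into two sets, on each of which the $q_i$ sum to at most $1$. If $\lambda\leq1$, this is trivial. If some $q_i$ with $i\geq2$ is at least $1/2$, put $i$ alone in the first set. Otherwise, add indices to the first set until its sum first reaches $1/2$.

For each of the two sets $R$, independently, choose a subset of $R$ as follows. Take $\{i,j\}$ with probability $q_iq_j$, take $\{i\}$ with probability $q_i(1-\sum_{j\in R\setminus\{i\}}q_j)$, and otherwise take the empty set. This is possible because the listed probabilities are nonnegative and sum to at most $\sum_{i\in R}q_i\leq1$. Let $S$ consist of $1$ and the two chosen subsets. Then \eqref{marg} holds and $|S|\leq5$. Hence $w(S)\leq N$, and $P_w(\mathbf x)\leq a^2\lambda=a(1-a)$.

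\emph{Case 2: $a<0.4$.} Put each $i$ in $S$ independently with probability $q_i$. If $|S|\geq5$, averaging over the $5$-subsets of $S$ gives $w(S)\leq\frac25\binom{N+1}2$. Thus, whatever the size of $S$,
\[
w(S)\leq N+g(N),\qquad\text{where }g(N):=\max\{0,N(N-4)/5\}.
\]
For every integer $N\geq0$ we have
\[
g(N)\leq\frac{(N-2)^2}{5}\qquad\text{and}\qquad g(N)\leq\frac{N(N-1)(N-2)(N-3)}{120}.
\]
The second inequality amounts to $24(N-4)\leq(N-1)(N-2)(N-3)$ for $N\geq5$. By independence, $\operatorname{Var}N\leq\lambda$ and $\mathbb E[N(N-1)(N-2)(N-3)]\leq\lambda^4$.

If $a\leq0.28$, the first bound on $g$ gives
\[
P_w(\mathbf x)\leq a^2\Big(\lambda+\frac{\lambda+(\lambda-2)^2}5\Big)=\frac{1+3a^2}5<0.248.
\]
If $0.28\leq a\leq0.4$, the second bound gives
\[
P_w(\mathbf x)\leq a(1-a)+\frac{(1-a)^4}{120a^2}\leq0.16+0.2a+\frac1{120}\Big(\frac1a-2+a\Big)^2.
\]
The right side is convex in $a$. It is less than $0.245$ at $a=0.28$ and equals $0.24675$ at $a=0.4$, so it is less than $0.248$ on the whole interval.
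\end{proof}

\subsection{Cloning and deletion}

The next proof is a weighted version of Erd\H{o}s's degree majorization \cite{Erd70}. Keeping track of the weight inside the cloned classes is an idea of F\"uredi \cite{Fur}.

\begin{lem}\label{clone}
Let $w$ be a nonnegative feasible weighting of a graph $G$ with vertex set $V$ of size $n$. Then there is $A\subseteq V$ such that, with $a=|A|/n$,
\[
w(V)+w(A)\leq\max\{a(1-a),\,0.248\}\,n^2.
\]
In particular, $w(V)\leq n^2/4$.
\end{lem}

\begin{proof}
We construct disjoint sets $A_1,A_2,\ldots$ and vertices $v_i\in A_i$. Given the first $i$ of them, let $R_i=V\setminus(A_1\cup\cdots\cup A_i)$. Let $f_i:V\to V$ fix every vertex of $R_i$ and send $A_j$ to $v_j$ for $j\leq i$. Put $w_i(uv)=w(f_i(u)f_i(v))$, so that $w_0=w$.

If $R_{i-1}\neq\emptyset$, choose $v_i\in R_{i-1}$ with $d_{w_{i-1}}(v_i)$ as large as possible. Let $A_i$ consist of the vertices of $R_{i-1}$ not adjacent to $v_i$ in $G$, including $v_i$ itself. The functions $w_{i-1}$ and $w$ agree inside $A_i$, and $w(v_iu)=0$ for all $u\in A_i$. Therefore
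\begin{align*}
w_i(V)&=w_{i-1}(V\setminus A_i)+|A_i|\,d_{w_{i-1}}(v_i)\\
&\geq w_{i-1}(V\setminus A_i)+\sum_{u\in A_i}d_{w_{i-1}}(u)=w_{i-1}(V)+w(A_i).
\end{align*}
The process ends with a partition $A_1,\ldots,A_k$ of $V$, and $\{v_1,\ldots,v_k\}$ is a clique of $G$. Hence
\[
w(V)+\sum_{i=1}^kw(A_i)\leq w_k(V)=\sum_{i<j}w(v_iv_j)|A_i||A_j|.
\]
Let $A$ be a largest class. Since $w\geq0$, the assertion follows from Lemma \ref{lag} with $x_i=|A_i|/n$.
\end{proof}

Deleting many light vertices would contradict this bound on the remaining graph.

\begin{lem}\label{reg}
Fix $0<\eta<1/2$ and let $n$ be sufficiently large. Let $w$ be a nonnegative feasible weighting of an $n$-vertex graph with $w(V)\geq(1/4-\eta^2/2)n^2$. Then fewer than $\eta n$ vertices satisfy $d_w(v)<(1/2-\eta)n$.
\end{lem}

\begin{proof}
Otherwise, let $Z$ be a set of $z=\lceil\eta n\rceil$ such vertices. Lemma \ref{clone}, applied after deleting $Z$, gives
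\[
\Big(\frac14-\frac{\eta^2}2\Big)n^2-z\Big(\frac12-\eta\Big)n\leq w(V\setminus Z)\leq\frac{(n-z)^2}4.
\]
Thus $z\eta n-z^2/4\leq\eta^2n^2/2$. The left side equals $(3/4+o(1))\eta^2n^2$, a contradiction.
\end{proof}

\subsection{Graphs of nearly maximum cost}

\begin{thm}\label{stab}
For every $\varepsilon>0$ there is $\gamma>0$ such that the following holds for all sufficiently large $n$. If $G$ has $n$ vertices and $c_5(G)\geq(1/4-\gamma)n^2$, then $V(G)$ has a partition $A\cup B$ with
\[
e(A,B)\geq(1/4-\varepsilon)n^2\qquad\text{and}\qquad e(A)\leq\varepsilon n^2.
\]
\end{thm}

\begin{proof}
It suffices to consider a sequence of graphs with $n\to\infty$ and $c_5(G)\geq(1/4-o(1))n^2$, and to find partitions with $\varepsilon=o(1)$. By Lemma \ref{round} and \eqref{dual}, there is a feasible weighting $w$ with $w(V)\geq(1/4-o(1))n^2$. Write $w=w^+-w^-$, where $w^+=\max\{w,0\}$.

The function $w^+$ is a feasible weighting of the spanning subgraph formed by the edges of positive weight. Lemma \ref{clone} gives $w^+(V)\leq n^2/4$, so $w^-(V)=o(n^2)$. The same lemma gives a set $A$ with
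\[
|A|=(1/2+o(1))n\qquad\text{and}\qquad w^+(A)=o(n^2).
\]
Put $B=V\setminus A$. By Lemma \ref{reg}, the total $w^+$-weight between $A$ and $B$ is
\[
\sum_{v\in A}d_{w^+}(v)-2w^+(A)\geq(1/4-o(1))n^2.
\]
Call a pair between $A$ and $B$ \emph{heavy} if its weight exceeds $0.9$. Heavy pairs are edges. Since $w^+\leq1$, all but $o(n^2)$ pairs between $A$ and $B$ are heavy. In particular, $e(A,B)\geq(1/4-o(1))n^2$.

Let $E_A$ and $E_B$ be the sets of edges of weight greater than $-0.1$ inside $A$ and inside $B$, respectively. Since $w^-(V)=o(n^2)$, only $o(n^2)$ edges inside the two parts are left out. For $e\in E_A$ and $f\in E_B$, the four pairs joining $e$ to $f$ cannot all be heavy, since $e\cup f$ would then be a $K_4$ of weight greater than $3.4$. Each pair that is not heavy accounts for at most $n^2$ choices of $(e,f)$. Hence $|E_A||E_B|=o(n^4)$, and $\min\{e(A),e(B)\}=o(n^2)$. Interchanging $A$ and $B$ if necessary finishes the proof.
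\end{proof}

\section{Clique decomposition problems with degree stability}

We now make the estimate exact. Suppose that a clique lies in $A\cup B$ and has exactly one vertex in one of the two parts. Then its cost equals the number of its edges between $A$ and $B$. Edges inside the parts can therefore be covered at no extra cost, as long as enough edges between the parts are available. The following definition guarantees this outside a small exceptional set.

\begin{defi}[$\mu$-partition]
Let $G$ have $n$ vertices. A partition $V(G)=A\cup B\cup X$ is a \emph{$\mu$-partition} if the following hold.
\begin{itemize}
\item[(P1)] $|X|\leq\mu n$ and $|A|,|B|\geq(1/2-\mu)n$.
\item[(P2)] Each vertex of $A$ has at most $\mu n$ neighbors in $A$ and at most $\mu n$ non-neighbors in $B$. Each vertex of $B$ has at most $\mu n$ non-neighbors in $A$.
\item[(P3)] $G[B]$ has a decomposition into edges and triangles in which each vertex lies in at most $(1/2-100\mu)n$ members.
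\end{itemize}
\end{defi}

Note that (P1) implies $|A|,|B|\leq(1/2+\mu)n$.

\begin{lem}\label{clean}
Let $n$ be sufficiently large, and let $G$ be an $n$-vertex graph with $c_5(G)\geq t(n)$. Then $G$ has a $\mu$-partition for some $\mu\in\{10^{-4},10^{-14}\}$.
\end{lem}

\begin{proof}
Let $A_0\cup B_0$ be given by Theorem \ref{stab} with $\varepsilon=10^{-30}$. Put $\mu=10^{-4}$ if $e(B_0)\leq10^{-10}n^2$, and $\mu=10^{-14}$ otherwise. In both cases $\varepsilon\leq\mu^2/100$. Thus $|A_0|,|B_0|\geq(1/2-\mu/10)n$, and at most $\mu^2n^2/100$ pairs between $A_0$ and $B_0$ are non-edges.

Let $X$ contain the vertices with more than $\mu n$ non-neighbors in the opposite part, and the vertices of $A_0$ with more than $\mu n$ neighbors in $A_0$. When $\mu=10^{-4}$, include also the vertices of $B_0$ with more than $\mu n$ neighbors in $B_0$. Each of these sets has at most $\mu n/50$ vertices. So $A=A_0\setminus X$ and $B=B_0\setminus X$ satisfy (P1) and (P2). When $\mu=10^{-4}$, the decomposition into single edges satisfies (P3).

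Now let $\mu=10^{-14}$. Then $e(B)>(10^{-10}-\mu)n^2>609\mu n^2$. We build a family of edge-disjoint triangles in $G[B]$, starting from the empty family. If $v$ lies in $\tau(v)$ of these triangles and all unused edges are taken singly, then $v$ lies in $d(v,B)-\tau(v)$ members. Call $v$ \emph{overloaded} if this number exceeds $(1/2-100\mu)n$. While there is an overloaded vertex $v$, we add a triangle through $v$.

It remains to check that such a triangle exists. An overloaded vertex satisfies $\tau(v)<101\mu n$ and $|B|-d(v,B)<101\mu n$. By the first inequality, each vertex is selected at most $102\mu n$ times, so at most $306\mu n^2$ edges are ever used. By both inequalities, at most $303\mu n$ vertices of $B$ are not joined to $v$ by an unused edge, and these vertices meet at most $303\mu n^2$ edges. Since $e(B)>609\mu n^2$, some unused edge of $G[B]$ has both ends joined to $v$ by unused edges. The process therefore ends with no overloaded vertex, which gives (P3).
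\end{proof}

Given a $\mu$-partition of $G$, we divide $X$ into four sets according to degrees in $G$:
\begin{align*}
X_0&=\{x\in X:d(x,A)<0.45n\text{ and }d(x,B)<0.45n\},\\
X_A&=\{x\in X:d(x,A)<0.4n\text{ and }d(x,B)\geq0.45n\},\\
X_B&=\{x\in X:d(x,B)<0.4n\text{ and }d(x,A)\geq0.45n\},\\
U&=X\setminus(X_0\cup X_A\cup X_B).
\end{align*}
Every vertex of $U$ has at least $0.4n$ neighbors in each of $A$ and $B$. Put $A'=A\cup X_A$ and $B'=B\cup X_B$. For a spanning subgraph $H$ of $G$, define
\[
\beta(H):=e_H(A',B')+\sum_{u\in U}\max\{d_H(u,A'),d_H(u,B')\}+0.46n|X_0|.
\]

\begin{lem}\label{build}
Fix $0<\mu\leq10^{-4}$ and let $n$ be sufficiently large. Let $G$ be an $n$-vertex graph with $\delta(G)\geq\lfloor n/2\rfloor$ and a $\mu$-partition. If $H$ is obtained from $G$ by deleting at most six edges, then $c_5(H)\leq\beta(H)$.
\end{lem}

\begin{proof}
We choose edge-disjoint cliques of $H$ in four steps. An edge of $H$ is \emph{free} if it has not yet been covered, and an edge between $A$ and $B$ is \emph{crossing}. The \emph{load} of a vertex of $A$ (resp.\ $B$) is the number of vertices of $B$ (resp.\ $A$) to which it is not joined by a free edge. Initially, all loads are at most $\mu n+6$.

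\emph{Step 1: edges inside $X$.} Treat these edges $xy$ one at a time, using free edges only.
\begin{itemize}
\item[(i)] If $xy$ meets $X_0$ or joins $X_A$ to $X_B$, take it as a single edge.
\item[(ii)] If $x,y\in U$, cover it by a clique $\{x,y,a,b\}$ with $a\in A$ and $b\in B$.
\item[(iii)] Otherwise, if $x,y\in X_B\cup U$, cover it by a triangle with third vertex in $A$. If $x,y\in X_A\cup U$, cover it by a triangle with third vertex in $B$.
\end{itemize}
During this step, a vertex of $X$ loses at most $|X|$ free edges to each of $A$ and $B$. So in (ii) and (iii), the number of vertices in each required part that are joined to both $x$ and $y$ by free edges is at least
\[
2(0.4n-\mu n-6)-(1/2+\mu)n\geq0.29n.
\]
A vertex of $A\cup B$ lies in at most $|X|/2$ cliques of type (ii), because each of them uses two of its edges to $X$. Hence all loads stay at most $2\mu n$, and the edge $ab$ in (ii) can be chosen free. All the required cliques therefore exist.

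\emph{Step 2: the other edges meeting $X$.} For $x\in X$, let $S_x\subseteq A$ and $T_x\subseteq B$ be the sets joined to $x$ by free edges after Step 1. Put $\ell_x=\max\{|S_x|,|T_x|\}$. The minimum degree condition gives $|S_x|+|T_x|\geq\lfloor n/2\rfloor-6-3\mu n$, so $\ell_x\geq0.2n$.

For each $x$ in turn, choose a matching of free edges between $S_x$ and $T_x$ that covers the smaller set. Extend each matching edge to a triangle through $x$, and take the remaining edges at $x$ singly. Each $x$ raises any load by at most one, so all loads stay at most $3\mu n$.

The matching exists by Hall's theorem. Indeed, a nonempty subset of the smaller set has at least $\ell_x-3\mu n>3\mu n$ neighbors in the larger set along free edges. A subset with more than $3\mu n$ vertices has the whole larger set as its neighborhood.

\emph{Step 3: edges inside $A$.} Cover these edges one at a time by triangles with third vertex in $B$. Always choose a third vertex that has been used fewer than $2\mu n$ times in this step. By (P2), the loads in $A$ stay at most $4\mu n$, and there are at most $0.26\mu n^2$ edges to cover. Thus at most $0.13n$ vertices of $B$ are ever excluded by the rule, and at least $|B|-8\mu n-0.13n>0$ choices remain. After this step, the loads in $B$ are at most $3\mu n+2(2\mu n+1)\leq8\mu n$.

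\emph{Step 4: edges inside $B$.} Take the decomposition in (P3), remove the edges not in $H$, and split each damaged triangle into its remaining edges. Its members form a hypergraph of maximum degree at most $(1/2-99\mu)n$ in which any two vertices lie in at most one member.

Give each member $K$ the list of vertices of $A$ joined to all of $K$ by free edges. Each list has size at least $|A|-24\mu n\geq(1/2-25\mu)n$. By Lemma \ref{kahn}, we can choose a vertex $a_K$ from each list so that intersecting members receive different vertices. The cliques $K\cup\{a_K\}$ are then edge-disjoint, and we take all of them. Finally, take all remaining crossing edges singly.

We have decomposed $H$ into cliques with at most four vertices, and we now compute the cost. Each clique in Steps 3 and 4 costs exactly its number of crossing edges. The cliques through $x$ in Step 2 together cost $\ell_x$ more than their number of crossing edges. A clique of type (ii) or (iii) costs two more than its number of crossing edges, and it has two vertices in $X$. Let $k_x$ be the number of cliques of types (ii) and (iii) containing $x$, and let $s$ be the number of edges of type (i). The total cost is
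\begin{equation}\label{total}
e_H(A,B)+\sum_{x\in X}(\ell_x+k_x)+s.
\end{equation}

For $x\in X_B$, we have $|S_x|=d_H(x,A)-k_x>0.4n>|T_x|$, so $\ell_x+k_x=d_H(x,A)$. Likewise, $\ell_x+k_x=d_H(x,B)$ for $x\in X_A$. These terms, together with $e_H(A,B)$ and the edges of type (i) between $X_A$ and $X_B$, add up to $e_H(A',B')$.

For $u\in U$, let $p$, $q$ and $r$ be its numbers of $H$-neighbors in $X_A$, $X_B$ and $U$, respectively. Then
\[
k_u=p+q+r,\qquad|S_u|=d_H(u,A)-q-r,\qquad|T_u|=d_H(u,B)-p-r.
\]
It follows that $\ell_u+k_u=\max\{d_H(u,A'),d_H(u,B')\}$.

For $x\in X_0$, we have $k_x=0$ and $\ell_x<0.45n$, and $x$ lies in at most $\mu n$ edges of type (i). Hence \eqref{total} is at most $\beta(H)$.
\end{proof}

The next theorem is the degree stability statement for our problem.

\begin{thm}\label{deg}
Let $n$ be sufficiently large, and let $G$ be an $n$-vertex graph with $\delta(G)\geq\lfloor n/2\rfloor$ and $c_5(G)\geq t(n)$. Then $c_5(G)=t(n)$ and $G\in\mathcal J_n$.
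\end{thm}

\begin{proof}
Take a $\mu$-partition from Lemma \ref{clean}, and put $m=\max\{|A'|,|B'|\}$. Then $m>0.46n$. By Lemma \ref{build},
\[
t(n)\leq c_5(G)\leq\beta(G)\leq|A'||B'|+m(|U|+|X_0|)=m(n-m)\leq t(n).
\]
Equality holds throughout. Thus $c_5(G)=t(n)$, $m\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$ and $X_0=\emptyset$. Moreover, $A'$ is complete to $B'$, and each $u\in U$ is complete to a set of size $m$ among $A'$ and $B'$.

If $H$ is obtained by deleting the six edges of a $K_4$, then $c_5(G)\leq3+c_5(H)\leq3+\beta(H)$ by Lemma \ref{build}. Consequently,
\begin{equation}\label{nok4}
\text{deleting the edges of a $K_4$ lowers $\beta$ by at most $3$.}
\end{equation}
An edge inside $A'$ and an edge inside $B'$ would span a $K_4$ violating \eqref{nok4}. So one of these two sets, say $I$, is independent. Denote the other by $O$. If $U=\emptyset$, then $G\in\mathcal J_n$. Assume from now on that $U\neq\emptyset$.

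Suppose first that $O$ is also independent. If $|I|\neq|O|$, then $U$ is complete to the larger of the two sets. If $|I|=|O|$, then $n=2m+|U|$ forces $|U|=1$. In either case, one of the two sets has size $m$ and is complete to all other vertices, so $G\in\mathcal J_n$.

Suppose now that $O$ contains an edge $yz$. If every $u\in U$ has $m$ neighbors in $I$, then $I$ witnesses that $G\in\mathcal J_n$. Otherwise some $u\in U$ has $d(u,I)\leq m-1$, and hence is complete to $O$, with $|O|=m$. Choose a neighbor $v\in I$ of $u$. Then $\{u,v,y,z\}$ is a clique. Deleting its edges lowers $e(A',B')$ by two, and lowers the term of $u$ in $\beta$ from $m$ to $m-2$. This contradicts \eqref{nok4}.
\end{proof}

A second application of vertex deletion removes the degree condition.

\begin{thm}\label{main}
There is $n_0$ such that every graph $G$ on $n\geq n_0$ vertices satisfies
\[
c(G)\leq c_5(G)\leq\lfloor n^2/4\rfloor.
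\]
Moreover, the conditions $c(G)=\lfloor n^2/4\rfloor$, $c_5(G)=\lfloor n^2/4\rfloor$ and $G\in\mathcal J_n$ are equivalent.
\end{thm}

\begin{proof}
By Fact 1, it suffices to show that $c_5(G)\geq t(n)$ implies both $c_5(G)=t(n)$ and $G\in\mathcal J_n$. Put $G_n=G$. While the current graph $G_k$, of order $k$, has a vertex $v$ of degree less than $\lfloor k/2\rfloor$, put $G_{k-1}=G_k-v$.

Taking the edges at $v$ singly shows that $c_5(G_{k-1})\geq c_5(G_k)-\lfloor k/2\rfloor+1$. On the other hand, $t(k)-t(k-1)=\lfloor k/2\rfloor$. The process therefore stops at a graph $G_k$ with
\[
\delta(G_k)\geq\lfloor k/2\rfloor\qquad\text{and}\qquad c_5(G_k)\geq t(k)+n-k.
\]
Since $c_5(G_k)\leq\binom k2$, we have $k\geq\sqrt n$. For large $n$, Theorem \ref{deg} applies to $G_k$ and gives $c_5(G_k)=t(k)$ and $G_k\in\mathcal J_k$. This forces $k=n$, as required.
\end{proof}

Cliques with five vertices cannot be avoided.

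\begin{prop}\label{four}
If $n\equiv5\pmod6$, then $c_4(K_n)>\lfloor n^2/4\rfloor$.
\end{prop}

\begin{proof}
For $s\in\{2,3,4\}$ we have $s-1=\frac12\binom s2+s\rho_s$, where $\rho_2=1/4$, $\rho_3=1/6$ and $\rho_4=0$. Each vertex has degree $n-1\equiv1\pmod3$. In a decomposition into cliques with at most four vertices, it therefore lies in at least one single edge or in at least two triangles. So the cost is at least $\frac12\binom n2+\frac n4=n^2/4$. This exceeds $t(n)$ because $n$ is odd.
\end{proof}

\section{Application to classical packing problems}

Taking $k_3$ triangles, $k_4$ copies of $K_4$ and $k_5$ copies of $K_5$, all edge-disjoint, and the remaining edges singly gives a decomposition of cost $e(G)-k_3-3k_4-6k_5$. Theorem \ref{main} can thus be read as a packing theorem.

\begin{cor}\label{pack}
Let $n\geq n_0$, and let $G$ be an $n$-vertex graph with $t(n)+k$ edges, where $k\geq0$. Then $G$ has an edge-disjoint family of $k_3$ triangles, $k_4$ copies of $K_4$ and $k_5$ copies of $K_5$ with
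\[
k_3+3k_4+6k_5\geq k.
\]
The inequality can be made strict if and only if $G\notin\mathcal J_n$.
\end{cor}

For $K_4$-free graphs of large order, this recovers the theorem of Gy\H{o}ri and Keszegh \cite{GKe} and determines its equality cases. Such a graph has $k+1$ edge-disjoint triangles unless it belongs to $\mathcal J_n$.

We also obtain a refinement of the Erd\H{o}s--Goodman--P\'osa bound above the Mantel threshold.

\begin{cor}
If $n\geq n_0$ and $k\geq0$, then every $n$-vertex graph with $t(n)+k$ edges can be decomposed into at most $t(n)-k/2$ cliques, each with at most five vertices.
\end{cor}

\begin{proof}
The decomposition given by Corollary \ref{pack} has $t(n)+k-(2k_3+5k_4+9k_5)$ members, and $2k_3+5k_4+9k_5\geq\frac32(k_3+3k_4+6k_5)\geq3k/2$.
\end{proof}

Conjecture \ref{conj} is not settled here for $n<n_0$, although Theorem \ref{main} shows that it has at most finitely many counterexamples. Proposition \ref{four} also leaves the following question.

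\begin{pro}
Determine the maximum of $c_4(G)$ over all $n$-vertex graphs for large $n$. In particular, is it $n^2/4+O(1)$?
\end{pro}

\appendix
\section*{Appendix}

\begin{proof}[{\bf Proof of Lemma \ref{round}}]
Let $\psi$ attain $c_5^*(G)$, and let $s_j$ be its total weight on cliques with $j$ vertices. Since $j-1=\binom j2-\binom{j-1}2$,
\[
c_5^*(G)=e(G)-(s_3+3s_4+6s_5).
\]
Let $\mathcal F=\{6K_3,2K_4,K_5\}$, where $rK_j$ denotes $r$ vertex-disjoint copies of $K_j$.

As long as there are six vertex-disjoint triangles of positive weight, subtract the least of their weights from each of them and add it to the weight of their union. This preserves the total weight on every edge. Each step makes the weight of some triangle zero, so the process terminates. At the end, all triangles of positive weight meet a set of at most $15$ vertices. The cliques through one vertex have total weight at most $n$, so the remaining triangles have total weight $O(n)$.

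Treat the copies of $K_4$ in the same way, two at a time. This yields
\[
\nu^*_{\mathcal F}(G)\geq\frac{s_3}6+\frac{s_4}2+s_5-O(n).
\]
Each member of $\mathcal F$, decomposed into its components, costs six less than its number of edges. By Lemma \ref{yuster},
\[
c_5(G)\leq e(G)-6\nu_{\mathcal F}(G)\leq e(G)-(s_3+3s_4+6s_5)+o(n^2)=c_5^*(G)+o(n^2).\qedhere
\]
\end{proof}

\end{document}
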